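\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}

\title[Stationary coexistence for cooperative populations]{The Phase Diagram of Stationary Coexistence\\ for Cooperative Continuous-State Population Models}
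\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when two cooperating populations with power-law branching rates, Brownian noise and spectrally positive stable jumps have an invariant probability on the open quadrant. A sharp criterion was known for bilinear cooperation with a single relative noise exponent. We allow arbitrary exponents in the dissipative range and identify the critical surface. It differs from the one suggested by scaling, because rare large excursions cap the effective interaction exponents. On this surface we find the sharp threshold for the coefficients. We also decide the case of equality, except in one degenerate regime, where we show that both outcomes occur. The classification is complete, and explicit, for bilinear cooperation. When noise is present, the interior invariant probability is unique.
\end{abstract}

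\maketitle

\section{Introduction and main results}

Continuous-state branching processes are the scaling limits of Galton--Watson processes; see Lamperti~\cite{Lam}. When the branching rates depend on the population size, the branching property is lost and boundary behavior is studied through test functions, as in Li, Yang and Zhou~\cite{LYZ}. Ren et al.~\cite{RXYZ} coupled two such populations by a Lotka--Volterra term. For mutually enhancing populations, Xiong, Yang and Zhou gave conditions for finite-time extinction~\cite{XYZ1} and for explosion~\cite{XYZ2}.

For Lotka--Volterra systems with environmental noise, coexistence is governed by invasion rates; see Hening and Nguyen~\cite{HN}. That theory does not apply when all per-capita rates vanish at the origin, as they may here. Ji, Xiong, Xu and Yang~\cite{JXXY} studied invariant probabilities in this setting. For cooperative systems they gave sufficient conditions against and for interior stationarity \cite[Theorems 1.3 and 1.4]{JXXY}. They obtained a necessary and sufficient condition \cite[Theorem 1.5]{JXXY} when the interaction is bilinear, the self-regulation is superquadratic, and all noise terms share one relative exponent. To our knowledge these are the best results so far. The purpose of this paper is to remove all three restrictions.

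We consider the system
\begin{equation}\label{model}
\left\{\begin{aligned}
\dd X_t={}&(a_1X_t^{\theta_1}Y_t^{\kappa_1}-b_{10}X_t^{r_{10}})\dd t+\sqrt{2b_{11}X_t^{r_{11}}}\dd B_1(t)
+\int_0^\infty\!\!\int_0^{b_{12}X_{t-}^{r_{12}}}\!z\,\widetilde N_1(\dd t,\dd z,\dd u),\\
\dd Y_t={}&(a_2Y_t^{\theta_2}X_t^{\kappa_2}-b_{20}Y_t^{r_{20}})\dd t+\sqrt{2b_{21}Y_t^{r_{21}}}\dd B_2(t)
+\int_0^\infty\!\!\int_0^{b_{22}Y_{t-}^{r_{22}}}\!z\,\widetilde N_2(\dd t,\dd z,\dd u).
\end{aligned}\right.
\end{equation}
The $B_i$ are Brownian motions, and the $\widetilde N_i$ are compensated Poisson random measures with intensities $\dd t\,\mu_i(\dd z)\dd u$, where
\[
\mu_i(\dd z)=\frac{\alpha_i(\alpha_i-1)}{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}z^{-1-\alpha_i}\dd z,\qquad 1<\alpha_i<2.
\]
The four noises are independent. Throughout we impose the standing hypotheses of \cite{JXXY} for cooperative systems.

\begin{assumption}\label{ass}
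For $i=1,2$ we have $a_i,b_{i0}>0$, $b_{i1},b_{i2}\ge0$, $\theta_i,\kappa_i\ge1$, and $r_{ij}\ge1$ whenever $b_{ij}>0$. Moreover,
\begin{equation}\label{diss}
\frac{\theta_1}{r_{10}}+\frac{\kappa_1}{r_{20}}\le1,\qquad \frac{\kappa_2}{r_{10}}+\frac{\theta_2}{r_{20}}\le1.
\end{equation}
If both are equalities, then $(a_1/b_{10})^{\kappa_2/r_{10}}(a_2/b_{20})^{\kappa_1/r_{20}}<1$.
\end{assumption}

Put $E=[0,\infty)^2$, $E^\circ=(0,\infty)^2$ and $Z=(X,Y)$. Let $\Pi_T^z$ be the law of $Z_t$, started at $z$, averaged over $t\in[0,T]$. An invariant probability $\pi$ is \emph{nondegenerate} if $\pi(E^\circ)=1$. We say that \emph{coexistence holds} if such a $\pi$ exists. This notion does not depend on how the process is continued after it reaches an axis.

\medskip\noindent\textbf{Notation.}
The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The relative exponents of the drift and noise terms are
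\[
\beta_{i0}=r_{i0}-1,\qquad\beta_{i1}=r_{i1}-2,\qquad\beta_{i2}=r_{i2}-\alpha_i,
\]
and we set
\[
r_i=\bigl(\min\{\beta_{ij}:b_{ij}>0\}\bigr)^+,\qquad m_i=\theta_i-1,\qquad s_i=(r_i-m_i)^+.
\]
Coordinate $i$ is \emph{noisy} if $b_{i1}+b_{i2}>0$. When $r_i>0$, the \emph{leading} coefficients are $b^0_{ij}=b_{ij}\1_{\{\beta_{ij}=r_i\}}$, and \emph{noise leads} in coordinate $i$ if $b^0_{i1}+b^0_{i2}>0$. We then put
\[
\Phi_i(p)=b^0_{i0}+b^0_{i1}p+b^0_{i2}\frac{\Gamma(p+\alpha_i-1)}{\Gamma(p)\Gamma(\alpha_i)},\qquad b_i=\Phi_i(r_i+1).
\]

\subsection{The phase diagram}
Define the effective interaction exponents
\[
\bar\kappa_1=\kappa_1\wedge(r_2+1),\qquad\bar\kappa_2=\kappa_2\wedge(r_1+1).
\]

\begin{theorem}\label{thm:phase}
Coexistence holds if $s_1s_2>\bar\kappa_1\bar\kappa_2$, and fails if $s_1s_2<\bar\kappa_1\bar\kappa_2$.
\end{theorem}

Scaling suggests comparing $s_1s_2$ with $\kappa_1\kappa_2$. This is the comparison made in \cite{XYZ1,XYZ2}, and \cite[Theorem 1.4]{JXXY} gives coexistence when $s_1s_2>\kappa_1\kappa_2$. Theorem~\ref{thm:phase} shows that $s_1s_2\ge\kappa_1\kappa_2$ is not necessary. For example, the system
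\[
\dd X=(a_1XY-X^{2\kappa})\dd t+\sqrt{2X^3}\dd B_1,\qquad \dd Y=(a_2X^\kappa Y-Y^4)\dd t
\]
has $s_1s_2=3$ and $\kappa_1\kappa_2=\kappa$, yet coexistence holds for all $\kappa\ge1$ and $a_1,a_2>0$. Informally, for large $\kappa$ the second population is fed by the rare excursions of $X$ to size one, and their frequency does not depend on $\kappa$.

\begin{proposition}\label{prop:unique}
Suppose that coexistence holds and that some coordinate is noisy. Then the nondegenerate invariant probability $\pi$ is unique, and $\Pi_T^z\Rightarrow\pi$ for every $z\in E^\circ$.
\end{proposition}

\subsection{The critical surface}
Now let $s_1s_2=\bar\kappa_1\bar\kappa_2$. After interchanging the coordinates if necessary, we may assume that
\begin{equation}\label{label}
r_1\kappa_1\le r_2s_1.
\end{equation}
Indeed, if $\bar\kappa_i=\kappa_i$ for both $i$, then \eqref{label} or its mirror image holds. If instead, say, $\bar\kappa_2=r_1+1$, then $\bar\kappa_1<s_2$, so $\bar\kappa_1=\kappa_1$ and \eqref{label} is strict. Note that \eqref{label} implies $\bar\kappa_1=\kappa_1$, and that equality in it implies $\kappa_2\le r_1$.

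If \eqref{label} is strict, then $X$ moves faster than $Y$ near the origin. For $0<k<r_1+1$ define
\begin{equation}\label{M}
M(k)=a_1^{k/s_1}\lim_{n\to\infty}\Phi_1(ns_1)^{-k/s_1}\prod_{j=0}^n\frac{\Phi_1(r_1+1+js_1)}{\Phi_1(r_1+1-k+js_1)}.
\end{equation}
For instance, $M(s_1)=a_1/\Phi_1(\theta_1)$. If only the Brownian term leads in $X$, then
\[
M(k)=\Bigl(\frac{a_1}{b_{11}s_1}\Bigr)^{k/s_1}\frac{\Gamma((r_1+1-k)/s_1)}{\Gamma((r_1+1)/s_1)}.
\]
When $\kappa_2>r_1+1$, let $X^0$ solve the first equation of \eqref{model} with $Y\equiv0$. For $\nu\ge0$ set
\begin{equation}\label{G}
\mathcal I=\int_0^\infty(X^0_t)^{\kappa_2}\dd t,\qquad G_\nu(x)=\E_x\int_0^{\mathcal I}e^{-\nu a}\dd a,\qquad J(\nu)=\lim_{x\downarrow0}\frac{G_\nu(x)}x.
\end{equation}
The limits in \eqref{M} and \eqref{G} exist in $(0,\infty)$ by Lemmas~\ref{lem:corr} and~\ref{lem:axis}.

\begin{theorem}\label{thm:two}
Suppose that $s_1s_2=\bar\kappa_1\bar\kappa_2$ and $r_1\kappa_1<r_2s_1$.
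\begin{enumerate}
\item If $\kappa_2<r_1+1$, coexistence holds if and only if $a_2M(\kappa_2)>b_2$.
\item If $\kappa_2=r_1+1$, coexistence holds.
\item If $\kappa_2>r_1+1$, put $\nu_*=a_2r_2\1_{\{\theta_2=1\}}$ and $D=a_1a_2J(\nu_*)M(\theta_1)-b_2$. Coexistence holds if $D>0$ and fails if $D<0$. It also fails if $D=0$, provided that $\theta_2=1$ or noise leads in $Y$.
\end{enumerate}
\end{theorem}

If \eqref{label} is an equality, both coordinates move on the same time scale. Let $\cL^0$ be the generator of \eqref{model} with $b_{ij}$ replaced by $b_{ij}^0$, and put $u=x^{-r_1}$, $v=y^{-r_2}$ and $t=\log(u/v)$. By scaling, $\cK h:=\cL^0[(u+v)h(t)]$ depends on $t$ only. Its generalized principal eigenvalue, in the sense of \cite{BNV}, is
\[
\Lambda=\inf\Bigl\{\sup_{t\in\R}\frac{\cK h(t)}{h(t)}:\ h\in C_b^2(\R),\ \inf h>0\Bigr\}.
\]

\begin{theorem}\label{thm:one}
Suppose that $s_1s_2=\bar\kappa_1\bar\kappa_2$ and $r_1\kappa_1=r_2s_1$. Then coexistence holds if and only if $\Lambda<0$. If $\theta_1=\theta_2=1$, this is equivalent to $\widehat q_1+\widehat q_2>1$, where $\widehat q_1,\widehat q_2\in(0,1)$ are the unique solutions of
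\[
r_1\widehat q_1\Phi_1(r_1\widehat q_1+1)=a_2r_2(1-\widehat q_1),\qquad
r_2\widehat q_2\Phi_2(r_2\widehat q_2+1)=a_1r_1(1-\widehat q_2).
\]
\end{theorem}

The three theorems give a necessary and sufficient condition whenever $\theta_1=\theta_2=1$, whenever noise leads in both coordinates, and whenever $\bar\kappa_i=\kappa_i$ for $i=1,2$. The following special case contains \cite[Theorem 1.5]{JXXY}.

\begin{corollary}\label{cor}
Let $\theta_i=\kappa_i=1$ for $i=1,2$, and label the coordinates so that $r_1\le r_2$. Coexistence holds exactly in the following cases:
\begin{enumerate}
\item $r_1r_2>1$;
\item $r_1r_2=1$, $r_1<1$ and $a_2M(1)>b_2$;
\item $r_1=r_2=1$ and $\widehat q_1+\widehat q_2>1$.
\end{enumerate}
\end{corollary}

For example, if only the Brownian terms lead, with $r_{11}=5/2$ and $r_{21}=4$, the criterion is $a_1^2a_2>\frac32b_{11}^2b_{21}$. The sufficient condition of \cite[Theorem 1.4]{JXXY} has $\frac{27}4$ in place of $\frac32$.

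One case is left undecided: $D=0$ in Theorem~\ref{thm:two}(iii), when $\theta_2>1$ and only the drift leads in $Y$. We do not have a criterion there. The next result shows that the proviso in Theorem~\ref{thm:two}(iii) cannot be dropped, and that the quantities above do not determine the answer.

\begin{proposition}\label{prop:exc}
Let $\theta_1=\kappa_1=2$, $\theta_2=3$, $\kappa_2=10$, $r_{10}=20$, $r_{20}=7$, $r_{12}=3+\alpha_1$, $b_{12}>0$ and $b_{11}=b_{22}=0$. Choose $b_{20}$ so that $D=0$. If $b_{21}=0$, coexistence holds. If $b_{21}>0$ and $r_{21}-8$ is positive and small enough, it fails.
\end{proposition}

The proofs use test functions. Sums of powers, as in \cite{XYZ1,XYZ2,JXXY}, do most of the work off the critical surface. For non-existence we use a variant of the two-function criterion of Wonham~\cite{Won}. On the critical surface we add correctors that average out the fast coordinate, a strategy used by Hairer~\cite{Hai} for a different model. The main new ingredient is an explicit concave corrector. We obtain it from the Brownian case by multiplication with an exponential functional, in the spirit of the intertwinings in \cite{CPY}.

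Section~\ref{sec:pre} contains the two general criteria. Sections~\ref{sec:off}, \ref{sec:two} and \ref{sec:one} treat the noncritical case, two time scales, and one time scale. The appendix provides smooth solutions of the one-dimensional equations that we need.

\section{Preliminaries}\label{sec:pre}

The generator of \eqref{model} is $\cL=\cL_X+\cL_Y$, where $\cL_X=\cA_1+a_1x^{\theta_1}y^{\kappa_1}\partial_x$ and $\cL_Y=\cA_2+a_2x^{\kappa_2}y^{\theta_2}\partial_y$. By Taylor's formula,
\begin{equation}\label{A}
\cA_if(x)=-b_{i0}x^{\beta_{i0}}xf'(x)+b_{i1}x^{\beta_{i1}}x^2f''(x)
+\frac{b_{i2}x^{\beta_{i2}}}{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}\int_0^\infty x^2f''(x+xz)z^{1-\alpha_i}\dd z.
\end{equation}
A \emph{test function} is a $C^2$ function on $E^\circ$ that grows at most linearly as either variable tends to infinity, locally uniformly in the other. Dynkin's formula holds for such functions up to the exit from compact subsets of $E^\circ$.

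We use the following facts from \cite{JXXY}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The system has a unique nonexplosive $E$-valued strong solution, and a coordinate that reaches zero stays there. The family $\{\Pi^z_T\}_{T\ge1}$ is tight, and its limit points are invariant (Proposition A.2, Lemmas 2.2 and 4.2).
\item For some $c_1>0$, the function $S=x+c_1y$ satisfies $\cL S\le C-c(x^{r_{10}}+y^{r_{20}})$ (Lemma 2.1).
\item Every invariant probability is a mixture of $\delta_{(0,0)}$ and a nondegenerate invariant probability (proof of Theorem 1.3).
\item If both inequalities in \eqref{diss} are equalities, coexistence fails (Theorem 1.3(i)).
\end{enumerate}
By \eqref{diss}, we have $\kappa_2<r_{10}$ and $\kappa_1<r_{20}$, and both interaction terms are $O(1+x^{r_{10}}+y^{r_{20}})$.

Suppose that $r_i=r_{i0}-1$ for both $i$. Then $\bar\kappa_i=\kappa_i$, and \eqref{diss} reads $\kappa_1/r_{20}\le s_1/r_{10}$ and $\kappa_2/r_{10}\le s_2/r_{20}$. So $s_1s_2\ge\kappa_1\kappa_2$, with equality only in the situation of (F4). \emph{When proving that coexistence fails, we may therefore assume that some coordinate is noisy and, on the critical surface, that noise leads in some coordinate.}

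Put $R_i(x)=\sum_jb_{ij}x^{\beta_{ij}}$. When $r_i>0$, let $\cA_i^0$ be the leading part of $\cA_i$, and let $\cA_i^1$ and $R_i^1$ be the non-leading parts of $\cA_i$ and $R_i$. For $\delta\in(0,1)$, fix a convex $\Theta_\delta\in C^2(\R)$ with $0<\Theta_\delta'<1$ and $\Theta_\delta''(t)\asymp(1+|t|)^{-1-\delta}$.

\begin{lemma}\label{lem:rules}
The following statements hold, together with their analogues for $Y$.
\begin{enumerate}
\item Each term of \eqref{A} is nonnegative if $f$ is convex and nonincreasing. For $p>-1$, $p\ne0$, we have $p^{-1}\cA_ix^{-p}\asymp R_i(x)x^{-p}$, and likewise for $\cA_i^1$ and $R_i^1$. For $\Re p>-\alpha_i$, we have $\cA_i^0x^{-p}=p\Phi_i(p+1)x^{r_i-p}$.
\item If $|\bar xf'(\bar x)|+|\bar x^2f''(\bar x)|\le K(\bar x/x)^{1/2}$ for all $\bar x\ge x$, then $|\cA_if(x)|\le CKR_i(x)$ and $|\cA^1_if(x)|\le CKR^1_i(x)$.
\item For convex $\Theta$ we have $\cL\Theta(f)\ge\Theta'(f)\cL f$. The inequality is strict where $f_x\ne0$ if $\Theta''>0$ and $X$ is noisy. Suppose that noise leads in $X$, and that $|f|\le CK$ and $|xf_x|\ge cK$ on $[x,(1+c)x]\times\{y\}$ for some $K\ge1$. Then, at $(x,y)$,
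\[
\cL\Theta_\delta(f)\ge\Theta_\delta'(f)\cL f+c'x^{r_1}K^{1-\delta}.
\]
\item If $F$ is a test function bounded above, then $\cL e^{nF}=ne^{nF}(\cL F+\Delta_n)$ with $\Delta_n\ge0$. If $X$ is noisy, then $\Delta_n\to\infty$ locally uniformly on $\{F_x\ne0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{A} and the beta integral. The difference $\cL\Theta(f)-\Theta'(f)\cL f$ is a sum of nonnegative terms. Those coming from $X$ are $b_{11}x^{r_{11}}\Theta''(f)f_x^2$ and
\[
b_{12}x^{\beta_{12}}\int_0^\infty[\Theta(f+d_z)-\Theta(f)-\Theta'(f)d_z]\,\mu_1(\dd z),\qquad d_z=f(x+xz,y)-f(x,y).
\]
Restricting the integral to small $z$ gives (iii). For (iv), use also $e^a-1-a\ge(|a|-1)^+$ and $\int_0^1z\,\mu_1(\dd z)=\infty$.
\end{proof}

Let $W=x^{r_{10}}+y^{r_{20}}+x^{1/2}R_1(x)+y^{1/2}R_2(y)$. We write $\cE$ for any function that is $O(1+W)$ on $E^\circ$ and tends to zero at the origin. If $s_1,s_2>0$, then
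\begin{equation}\label{basic}
\cL x^{-r_1}=r_1(b_1-a_1x^{-s_1}y^{\kappa_1})+\cE,\qquad
\cL y^{-r_2}=r_2(b_2-a_2x^{\kappa_2}y^{-s_2})+\cE.
\end{equation}

\begin{lemma}\label{lem:yes}
Let $s_1,s_2>0$. Suppose that a test function $f$ is bounded below, that $\cL f\le C(1+W)$, and that $\limsup_{z\to(0,0)}\cL f(z)<0$. Then coexistence holds.
\end{lemma}

\begin{proof}
By \eqref{basic}, $\cL(x^{-r_1}+y^{-r_2})$ is bounded above on bounded sets. Hence the process started at $z\in E^\circ$ stays in $E^\circ$. For large $N$, the function $U=NS+\sqrt{1+x}+\sqrt{1+y}$ satisfies $\cL U\le C-cW$, and $\cL U\to0$ at the origin. So, for large $N'$, the function $g=\cL(f+N'U)$ is bounded above and is at most $-c$ near the origin. Since $f+N'U$ is bounded below, Dynkin's formula gives $\Pi_T^z(g)\ge-C/T$. Thus $\Pi^z_T$ does not converge to $\delta_{(0,0)}$, and (F1) and (F3) finish the proof.
\end{proof}

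\begin{lemma}\label{lem:no}
Let $\pi$ be a nondegenerate invariant probability, and let $\Sigma$ be its support in $E^\circ$.
\begin{enumerate}
\item Let $f$ be a test function with $f\le C(1+x^{-r_1}+y^{-r_2})$. If $\cL f>0$ on $\Sigma\cap\{f>L\}$, then $f\le L$ on $\Sigma$.
\item If some coordinate is noisy, then for all $w,\lambda>0$ the set $\Sigma$ meets the curve $x=wy^\lambda$ arbitrarily close to the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\psi(x)=\sum_n\chi(x/x_n)$, where $x_n\in(0,1]$ decreases to zero so fast that $\psi(x)+\psi(y)$ is $\pi$-integrable and $x\psi'(x)$ is bounded. Let $U_i(x)=\int_x^\infty\psi(t)t^{-r_i-1}\dd t$ if $r_i>0$, and $U_i=0$ otherwise. Put $U=U_1(x)+U_2(y)$. Since $\psi(0+)=\infty$, the function $f-\epsilon U$ is bounded above for each $\epsilon>0$. Since the $U_i$ are nonincreasing, Lemma~\ref{lem:rules}(ii) gives
\[
\cL U\le g:=C(1+\psi(x)+\psi(y)).
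\]
Take a convex $\Theta\in C^2$ that vanishes on $(-\infty,L]$ and has $0<\Theta'\le1$ on $(L,\infty)$. Then $F=\Theta(f-\epsilon U)$ is bounded, and
\[
\cL F\ge\Theta'(f-\epsilon U)\cL f-\epsilon g.
\]
The first term on the right is nonnegative on $\Sigma$. The stationary process stays in $E^\circ$, so Dynkin's formula on $[0,T]$ yields
\[
\pi\bigl(\Theta'(f-\epsilon U)\cL f\bigr)\le\epsilon\pi(g)+2\|F\|_\infty/T.
\]
Let $T\to\infty$ and then $\epsilon\downarrow0$. We obtain $\pi(\Theta'(f)\cL f)\le0$, so $\pi(f>L)=0$.

(ii) Say $X$ is noisy. Suppose that $S\ge m>0$ on $\Sigma$. The set $\{S\ge m,\ \cL S\ge0\}$ is a compact subset of $E^\circ$, by (F2) and because $\cL S<0$ on the open axes. By Lemma~\ref{lem:rules}(iv), $\cL e^{-nS}>0$ on $\Sigma$ for large $n$. This contradicts (i) with $L=0$. Hence $\Sigma$ accumulates at the origin.

It remains to show that $\Sigma$ is a union of horizontal lines, which we do by Hopf's barrier argument. Suppose that $(x_0,y_0)\notin\Sigma$ although the line $y=y_0$ meets $\Sigma$. Let
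\[
F=-a^{-2}\log^2(x/x_0)-b^{-2}\log^2(y/y_0).
\]
Choose $b$ so small that $F(x_0,y)\ge-1$ implies $(x_0,y)\notin\Sigma$. Then choose $a$ so large that $\max_\Sigma F>-1$. On the nonempty compact set $\Sigma\cap\{F\ge-1\}$ we have $F_x\neq0$, so $\cL e^{nF}>0$ there for large $n$. This contradicts (i) with $L=e^{-n}$.
\end{proof}

Consequently, coexistence fails if a function $f$ with the growth in (i) satisfies $\cL f>0$ on $\{f>L\}$ and exceeds $L$ near the origin along a curve $x=wy^\lambda$.

\section{Away from the critical surface}\label{sec:off}

We first record two formulas. For a function $G$ of $x$ and for $q>m_2$, put $f_{q,G}=y^{-q}-qa_2y^{m_2-q}G(x)$. A direct computation gives
\begin{equation}\label{fq}
\begin{aligned}
\cL f_{q,G}={}&\cA_2y^{-q}-qa_2G\,\cA_2y^{m_2-q}-qa_1a_2x^{\theta_1}y^{\kappa_1+m_2-q}G'\\
&-qa_2y^{m_2-q}\bigl[\cA_1G+x^{\kappa_2}-(q-m_2)a_2x^{\kappa_2}y^{m_2}G\bigr].
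\end{aligned}
\end{equation}
Next, suppose that $r_1>0$ and $\kappa_2>r_1+1$. Since $\kappa_2<r_{10}$, the drift does not lead in $X$, so noise does. Fix $\gamma\in(0,\alpha_1-1)$ with $r_1+1+\gamma<\kappa_2<r_{10}-2\gamma$. Let $\underline G$ be smooth and nondecreasing, equal to $x+x^{1+\gamma}$ on $(0,1]$, and constant on $[2,\infty)$. Near zero, the drift contributes $O(x^{r_{10}})$ to $\cA_1\underline G$, and the modification on $[1,\infty)$ contributes $O(x^{r_1+\alpha_1})$. Hence
\begin{equation}\label{under}
\cA_1\underline G\ge cx^{r_1+1+\gamma}\ \text{ near }0,\qquad \cA_1\underline G\ge-Cx^{\kappa_2}\ \text{ on }(0,\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
\emph{Existence.} Put $\lambda=\kappa_1/s_1$ and $w=xy^{-\lambda}$. Suppose first that $s_1s_2>\kappa_1\kappa_2$, the case of \cite[Theorem 1.4(i)]{JXXY}. By \eqref{basic},
\[
\cL(x^{-r_1}+y^{-r_2})\le C+\cE-cw^{-s_1}-cw^{\kappa_2}y^{\lambda\kappa_2-s_2}.
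\]
This tends to $-\infty$ at the origin, so Lemma~\ref{lem:yes} applies.

Otherwise we may assume that $\bar\kappa_2=r_1+1<\kappa_2$. Then $\bar\kappa_1<s_2$, so $\bar\kappa_1=\kappa_1$ and $s_2>\lambda(r_1+1)$. Let $f=x^{-r_1}+f_{r_2,\eta\underline G}$. For small $\eta$, this function is bounded below, and the bracket in \eqref{fq} is nonnegative for $y\le1$ by \eqref{under}. For $y\ge1$ the last term of \eqref{fq} is at most $C(1+W)$. Therefore
\[
\cL f\le C+\cE-cw^{-s_1}-cw^{\theta_1}y^{\lambda(r_1+1)-s_2}\1_{\{x\le1\}},
\]
and Lemma~\ref{lem:yes} applies again.

\emph{Non-existence.} As $P_i$ ranges over $(s_i,r_i+1)$, the ratio $P_1/P_2$ fills the interval from $s_1/(r_2+1)$ to $(r_1+1)/s_2$. Since $s_1/\bar\kappa_1<\bar\kappa_2/s_2$, we can choose the $P_i$ so that
\begin{equation}\label{P}
s_1/P_1<\kappa_1/P_2,\qquad s_2/P_2<\kappa_2/P_1.
\end{equation}
The functions $\phi_i(x)=\int_x^\infty\chi(t)t^{P_i-r_i-1}\dd t$ are convex, nonincreasing and $O(1+x^{-r_i})$. For $f=\phi_1(x)+\phi_2(y)-S$ we get
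\[
\cL f\ge cx^{P_1}\1_{\{x\le1/2\}}+cy^{P_2}\1_{\{y\le1/2\}}
-C\chi(x)x^{P_1-s_1}y^{\kappa_1}-C\chi(y)y^{P_2-s_2}x^{\kappa_2}-\cL S.
\]
At the origin, the two mixed terms are $o(x^{P_1}+y^{P_2})$ by \eqref{P}. So is $(\cL S)^+$, because $\theta_i>P_i-s_i$. At any other point of the axes, the mixed terms tend to zero and $-\cL S$ has a positive limit. At infinity they are $o(x^{r_{10}}+y^{r_{20}})$, and (F2) applies. Thus $\cL f>0$ outside a compact set $K\subset E^\circ$. Since $f$ is strictly decreasing in both variables, it exceeds $L=\max_Kf$ near the origin. Lemma~\ref{lem:no} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
We use order preservation, as is classical for monotone Markov models; compare \cite{KS}. Let $Z,Z'$ be solutions driven by the same noises, with $Z_0\le Z'_0$ coordinatewise. Jumps do not change the sign of $X-X'$ or $Y-Y'$, and these differences have no local time at zero \cite[proof of Proposition A.2]{JXXY}. On bounded sets and for $x>x'$, the difference of the first drifts is at most $C[(x-x')^++(y-y')^+]$, because $a_1>0$. The second drift is similar. Tanaka's formula, localization and Gronwall's lemma give $Z_t\le Z_t'$ for all $t$.

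Let $\pi$ be an ergodic nondegenerate invariant probability, and let $\phi$ be bounded, continuous and nondecreasing. Then $\Pi_T^{z'}(\phi)\to\pi(\phi)$ for $\pi$-almost every $z'$. By Lemma~\ref{lem:no}(ii), every $z\in E^\circ$ dominates such a point $z'$. Hence
\[
\liminf_{T\to\infty}\Pi_T^z(\phi)\ge\pi(\phi),\qquad z\in E^\circ.
\]
If $\pi'$ is a second ergodic nondegenerate invariant probability, this gives $\pi'(\phi)\ge\pi(\phi)$. By symmetry $\pi'=\pi$, and uniqueness follows from the ergodic decomposition. Finally, each limit point of $\Pi_T^z$ is a mixture of $\pi$ and $\delta_{(0,0)}$, and the last display excludes any mass at the origin.
\end{proof}

\section{The critical surface: two time scales}\label{sec:two}

Assume the hypotheses of Theorem~\ref{thm:two}. Put $\lambda=\kappa_1/s_1$, $w=xy^{-\lambda}$ and $\rho=\lambda r_1$. Then $\rho<r_2$, $s_2=\lambda\bar\kappa_2$ and $x^{-s_1}y^{\kappa_1}=w^{-s_1}$. With $\cB g=\cA_1^0g+a_1w^{\theta_1}g'$, scaling gives
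\begin{equation}\label{scale}
\cL_X[y^{-\rho}g(w)]=\cB g(w)+\cA_1^1[y^{-\rho}g(w)].
\end{equation}
Writing $\bar\mu(z)=\mu_1((z,\infty))$ and integrating by parts, we also have
\begin{equation}\label{sub}
\cA_1^0g(w)=-w^{r_1+1}\Bigl[b^0_{10}g'(w)-b^0_{11}wg''(w)+b^0_{12}\int_0^\infty\bigl(g'(w)-g'(w+wz)\bigr)\bar\mu(z)\dd z\Bigr].
\end{equation}
For $g'=w^{-p}$ the bracket equals $\Phi_1(p)w^{-p}$. In particular, $\Phi_1$ is a Bernstein function.

\subsection{A corrector for the fast coordinate}

\begin{lemma}\label{lem:corr}
For $0<k<r_1+1$ we have $M(k)\in(0,\infty)$, and there is $g=g_k\in C^2(0,\infty)$ with
\[
\cB g=M(k)-w^k,\qquad g'>0,\qquad 0<-wg''/g'<r_1+1.
\]
Moreover, $g'(w)\le Cw^{k-r_1-1}$ for $w\ge1$, while $g'(w)\sim cw^{-\theta_1}$ and $wg''/g'\to-\theta_1$ as $w\downarrow0$. If $b^0_{10}=0$, then $M(k)\to\infty$ as $k\uparrow r_1+1$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the possibly killed subordinator with Laplace exponent $\phi(p)=\Phi_1(s_1p)$, and let $I=\int_0^\infty e^{-\zeta_t}\dd t$. By \cite{BY,PS}, for $p>0$,
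\[
\E I^{p-1}=\frac{\Gamma(p)}{\Gamma_\phi(p)},\qquad
\Gamma_\phi(p)=\lim_{n\to\infty}\frac{\phi(1)\cdots\phi(n)\,\phi(n)^p}{\phi(p)\phi(p+1)\cdots\phi(p+n)}\in(0,\infty).
\]
Put $A=(r_1+1-k)/s_1$, $B=(r_1+1)/s_1$ and $\sigma=B-A$. Then $M(k)=a_1^\sigma\Gamma_\phi(A)/\Gamma_\phi(B)$. The last assertion follows from $\Gamma_\phi(A)=\Gamma_\phi(A+1)/\phi(A)$.

Let $e_p(z)=z^{p-1}/\Gamma(p)$. The function $\kappa(z)=\int_0^\infty e^{-t}e_\sigma(z+t)\dd t$ satisfies $\kappa(0)=1$ and $\kappa'=\kappa-e_\sigma$. Hence the convolution $\varphi_0=e_A*\kappa$ on $[0,\infty)$ satisfies
\begin{equation}\label{ode}
\varphi_0(0)=0,\qquad\varphi_0'=\varphi_0+e_A-e_B.
\end{equation}
Define $\varphi(z)=\E\varphi_0(zI)$. Let $\mathbf b$ be a Beta$(1,A)$ variable and $\mathbf e$ a standard exponential variable, independent of each other and of $I$. Then
\[
\varphi(z)=cz^A\,\E\bigl[I^A(z\mathbf bI+\mathbf e)^{\sigma-1}\bigr].
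\]
This formula shows that $z\varphi'/\varphi$ lies between $A$ and $B-1$, both of which belong to $(0,B)$. It also gives $\varphi\le Cz^A$ for $z\le1$. By dominated convergence, $\varphi\sim cz^{B-1}$ and $z\varphi'/\varphi\to B-1$ as $z\to\infty$.

By the Markov property of $\zeta$, applied at time $t$ and at times $s\le t$,
\[
\varphi(z)-\E\varphi(ze^{-\zeta_t})=\int_0^t\E\,\omega(ze^{-\zeta_s})\dd s,\qquad\omega(z):=z\,\E\varphi_0'(zI).
\]
By \eqref{ode}, $\omega(z)=z\varphi(z)+z^A/\Gamma_\phi(A)-z^B/\Gamma_\phi(B)$, which is continuous on $[0,\infty)$. Divide by $t$ and let $t\downarrow0$. We find that the bracket in \eqref{sub}, evaluated at $g'(w)=\varphi(z)$ with $z=a_1w^{-s_1}$, equals $\omega(z)$. For this $g$,
\[
\cB g=-w^{r_1+1}\bigl(\omega(z)-z\varphi(z)\bigr)=\frac{a_1^B}{\Gamma_\phi(B)}-\frac{a_1^A}{\Gamma_\phi(A)}w^k.
\]
Multiply $g$ by $\Gamma_\phi(A)a_1^{-A}$. The stated properties follow, since $s_1A=r_1+1-k$ and $s_1(B-1)=\theta_1$.
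\end{proof}

A truncated corrector will give upper bounds for the generator.

\begin{lemma}\label{lem:V}
Let $0<k<r_1+1$ and $\eta>0$. There is a test function $V$ with $cx^{-r_1}\le V\le C(x^{-r_1}+y^{-\rho})$ such that, for $0\le\delta\le(\rho\wedge1)/2$,
\[
y^{-\delta}\cL(y^\delta V)\le(w^k\wedge C)-M(k)+\eta+C\bigl[x^{-r_1}R_1^1(x)+y^{-\rho}R_2(y)+\delta x^{\kappa_2-r_1}y^{m_2}\bigr].
\]
\end{lemma}

\begin{proof}
Let $\chi_N(w)=\chi(|\log w|/N)$, and define $\tilde g$ by $\tilde g'=\chi_Ng_k'$. Since $g_k'$ is decreasing and $\int\log(1+z)\bar\mu(z)\dd z<\infty$, formula \eqref{sub} gives
\[
|\cB\tilde g-\chi_N\cB g_k|\le CN^{-1}w^{r_1+1}g_k'(w)\le CN^{-1}(1+w^k).
\]
So, given a small $\epsilon>0$, we can fix $N$ such that for all $w>0$,
\begin{equation}\label{trunc}
w^k+(1-\epsilon)\cB\tilde g+\epsilon r_1a_1w^{-s_1}\ge(1-2\epsilon)M(k).
\end{equation}
Indeed, the left side is at least $(1-\epsilon)\chi_NM(k)+(\epsilon-C/N)w^k+\epsilon r_1a_1w^{-s_1}-C/N$. Both $\tilde g$ and $\cB\tilde g$ are bounded. Put
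\[
V=y^{-\rho}\bigl(N'-(1-\epsilon)\tilde g(w)\bigr)+\epsilon x^{-r_1}.
\]
For large $N'$, the first term is positive, and it is decreasing in $y$ after multiplication by $y^\delta$. As $\cA_2y^\delta\le0$, we obtain
\[
\cL_Y(y^\delta V)\le Cy^\delta\bigl[y^{-\rho}R_2(y)+\delta x^{\kappa_2-r_1}y^{m_2}\bigr].
\]
The function $\tilde g$ is constant for large $w$, and $y^{-\rho}=w^{r_1}x^{-r_1}$. So \eqref{scale} and Lemma~\ref{lem:rules}(ii) give
\[
\cL_XV\le-(1-\epsilon)\cB\tilde g+\epsilon r_1(b_1-a_1w^{-s_1})+Cx^{-r_1}R_1^1(x).
\]
Now use \eqref{trunc} with $\epsilon$ small.
\end{proof}

For lower bounds we keep the whole corrector and use its concavity. Given $w_*>0$, fix the additive constant in $g_k$ so that $Q(w):=r_1g_k(w)+wg_k'(w)$ vanishes at $w_*$. Put $H_k=-y^{-\rho}g_k(w)$.

\begin{lemma}\label{lem:H}
The function $Q$ is increasing, $\partial_xH_k<0$, and $\cL_XH_k\ge w^k-M(k)$. There are $r'\in(0,r_1)$, $k'\in(0,k)$ and $w_0\in(0,w_*)$ such that:
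\begin{enumerate}
\item $H_k\le Cy^{-\rho}(1+w^{-r'})$ and $Q\le C(1+w^{k'})$;
\item $\cL_YH_k>0$ if $w\le w_0$ and either $\kappa_2=\bar\kappa_2$ or $y\le1$;
\item on all of $E^\circ$,
\[
\cL_YH_k\ge\lambda y^{-\rho}Q(w)\bigl(a_2x^{\kappa_2}y^{m_2}-b^0_{20}y^{r_2}\bigr)-C\bigl(R_2(y)-b^0_{20}y^{r_2}\bigr)y^{-\rho}(1+w^{k'}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:corr}, $Q'=(r_1+1)g_k'+wg_k''>0$, and $H_k$ is convex and decreasing in $x$. So \eqref{scale} and Lemma~\ref{lem:rules}(i) give the bound on $\cL_XH_k$. Part (i) holds for $m_1<r'<r_1$ and $(k-r_1)^+<k'<k$. Next,
\[
y\,\partial_yH_k=\lambda y^{-\rho}Q,\qquad y^2\partial_y^2H_k=-\lambda y^{-\rho}\bigl[(\rho+1)Q+\lambda wQ'\bigr].
\]
As $w\downarrow0$ we have $Q'\sim cw^{-\theta_1}$, so $Q\to-\infty$ and $wQ'/|Q|\to m_1$. Since $\lambda m_1<\rho$, it follows that $y^2\partial_y^2H_k\ge cy^{-\rho}|Q|$ for small $w$. Jumps of $Y$ decrease $w$. Hence, for small $w$, \eqref{A} gives
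\[
\cL_YH_k\ge y^{-\rho}|Q|\bigl(cR_2(y)-Cx^{\kappa_2}y^{m_2}\bigr),\qquad x^{\kappa_2}y^{m_2}=w^{\kappa_2}y^{r_2+\lambda(\kappa_2-\bar\kappa_2)}.
\]
This proves (ii). For all $w$ we have $y^2\partial_y^2H_k\ge-Cy^{-\rho}(1+w^{k'})$. Inserting this bound and (i) in \eqref{A} proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(i) and (ii)]
Here $x^{\kappa_2}y^{-s_2}=w^{\kappa_2}$. In case (i), take $V$ from Lemma~\ref{lem:V} with $k=\kappa_2$. Then
\[
\cL(y^{-r_2}+r_2a_2V)\le r_2\bigl(b_2-a_2M(\kappa_2)+a_2\eta\bigr)+\cE,
\]
so Lemma~\ref{lem:yes} gives coexistence if $a_2M(\kappa_2)>b_2$. In case (ii), take $k<\kappa_2$ and use $w^k\le1+w^{\kappa_2}$. The same bound holds with $M(k)-1$ in place of $M(\kappa_2)$. Since $r_1+1=\kappa_2<r_{10}$, we have $b^0_{10}=0$, so $M(k)$ can be made arbitrarily large. This proves (ii).

Now suppose, in case (i), that $a_2M(\kappa_2)\le b_2$. Take $k=\kappa_2$, define $w_*$ by $a_2w_*^k=b_2$, and put $f=y^{-r_2}+r_2a_2H_k$. Then
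\[
\cL f\ge cy^{-r_2}R_2^1(y)+r_2a_2\cL_YH_k.
\]
Fix $\delta\in(0,1)$ with $r_2\delta<r_2-\rho$. We claim that $\cL\Theta_\delta(f)>0$ on $\{f>L\}$ for large $L$.

If $w\le w_0$, this follows from Lemma~\ref{lem:H}(ii). If $w\ge w_0$ and $f>L$, then $y$ is small by Lemma~\ref{lem:H}(i). For $y\le1$ and $w$ above a large constant $w_1$, Lemma~\ref{lem:H}(iii) gives $\cL_YH_k\ge y^{r_2-\rho}(cw^k-Cw^{k'})>0$. There remains the region where $w_0\le w\le w_1$ and $y$ is small.

Suppose that noise leads in $Y$. In this region $\cL f\ge-Cy^{r_2-\rho}$ and $f\asymp|yf_y|\asymp y^{-r_2}$. By Lemma~\ref{lem:rules}(iii),
\[
\cL\Theta_\delta(f)\ge cy^{r_2\delta}-Cy^{r_2-\rho}>0.
\]
Suppose instead that noise does not lead in $Y$. Then $b_{20}^0=b_2$, and the first term in Lemma~\ref{lem:H}(iii) is nonnegative by the choice of $w_*$. Hence $\cL f\ge R_2^1(y)(cy^{-r_2}-Cy^{-\rho})\ge0$. In this case $X$ is noisy and $f_x\ne0$, so again $\cL\Theta_\delta(f)>0$.

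The claim is proved. Since $f\le C(x^{-r_1}+y^{-\rho}+y^{-r_2})$ and $f\to\infty$ along $w=1$ as $y\downarrow0$, coexistence fails by Lemma~\ref{lem:no}.
\end{proof}

\subsection{Excursions along the axis}
From now on $\kappa_2>r_1+1$, and $\gamma$ and $\underline G$ are as in \eqref{under}.

\begin{lemma}\label{lem:axis}
For $\nu\ge0$, the function $G_\nu$ is smooth on $(0,\infty)$, and for some $\delta_0>0$,
\begin{equation}\label{Geq}
\cA_1G_\nu=-x^{\kappa_2}(1-\nu G_\nu),\qquad0\le G_\nu'\le C,\qquad|G_\nu'(x)-J(\nu)|\le C_\nu x^{\delta_0}.
\end{equation}
The function $J$ is finite, positive, strictly decreasing, and continuous at $0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a smooth solution.} Let $\overline G(x)=N\int_0^x(1+z^\gamma)^{-1}\dd z$. By \eqref{A}, $\cA_1\overline G$ is at most $-cNx^{r_1+1+\gamma}$ for $x\le1$, and at most $-cNx^{r_{10}-\gamma}$ for $x\ge1$. So, for large $N$,
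\[
\cA_1\overline G\le-x^{\kappa_2}-x^{\kappa_2+\gamma}.
\]
In the variable $t=\log x$, the operator $\cT h=\cA_1[xh(t)]/(xR_1(x))$ is admissible in the sense of the appendix. Indeed, its coefficients are the weights $b_{1j}x^{\beta_{1j}}/R_1(x)$, which sum to one. Apply Lemma~\ref{lem:app}(ii) with $k=\nu x^{\kappa_2}/R_1$, $F=x^{\kappa_2-1}/R_1$ and $\bar h=\overline G/x$. We get a smooth solution $G=xh(t)$ of the equation in \eqref{Geq} with $0\le G\le\overline G$. By Lemma~\ref{lem:app}(i), all derivatives of $h$ are bounded on each half-line $(-\infty,t_0]$, and on $\R$ if $\nu=0$.

The process $X^0$ does not hit zero, since $r_1>0$. It is a nonnegative supermartingale with $\int_0^\infty(X^0_t)^{r_{10}}\dd t<\infty$, so it tends to zero. As $G\le Cx^{1-\gamma}$, the values of $G(X^0)$ at stopping times are uniformly integrable. It\^o's formula now gives $G=G_\nu$. By the order preservation in the proof of Proposition~\ref{prop:unique}, both $G_\nu$ and $G_\nu-G_{\nu'}$ are nondecreasing for $\nu<\nu'$. Thus $0\le G_\nu'\le G_0'\le C$.

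\emph{Step 2: behavior at zero.} Let $\tilde h=\chi(x)h$, which belongs to $C_b^\infty(\R)$. The operator $\cT^0h=x^{-r_1-1}\cA_1^0[xh]$ has constant coefficients and symbol $\psi(\xi)=-(1+i\xi)\Phi_1(-i\xi)$. In the equation for $G$, the cutoff changes $\cA_1G$ by $O(x^{r_1+\alpha_1})$ near zero. The non-leading terms and the right side are also $O(x^{r_1+1+\delta_1})$ for some $\delta_1>0$. The same bounds hold for their $t$-derivatives. Hence $\cT^0\tilde h$ and its derivatives are $O(e^{\delta_1t})$ as $t\to-\infty$.

Since $b_{10}^0=0$, the function $\Phi_1(p)/p$ is holomorphic near the imaginary axis, and it has no zero on that axis. By Stirling's formula, $i\xi/[\psi(\xi)(1+\xi^2)]$ is therefore holomorphic and $O((1+|\xi|)^{-2})$ in a strip around $\R$. Its inverse Fourier transform $K$ decays exponentially, and
\[
\tilde h'=K*(1-\partial_t^2)\cT^0\tilde h.
\]
So $h'(t)=O(e^{\delta_0t})$ for some $\delta_0>0$. Since $G'=h+h'$, the last bound in \eqref{Geq} follows.

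\emph{Step 3: properties of $J$.} Let $U$ be $G_\nu$, or $G_\nu-G_{\nu'}$ with $\nu'>\nu$. Then $U$ is positive and nondecreasing, and $\cA_1U\le\nu x^{\kappa_2}U$. By \eqref{under}, $\cA_1\underline G>\nu x^{\kappa_2}\underline G$ on some interval $(0,x_0]$. Choose $c$ with $c\underline G\le U$ on $[x_0,\infty)$. The difference $c\underline G-U$ vanishes at zero and cannot have a positive maximum in $(0,x_0)$. Thus $U\ge cx$ near zero, which shows that $J$ is positive and strictly decreasing.

Finally, $\nu G_\nu\le1\wedge C\nu x\le(C\nu x)^\gamma$. Hence $\cA_1(G_0-G_\nu)\ge-(C\nu)^\gamma x^{\kappa_2+\gamma}$, and It\^o's formula gives $G_0-G_\nu\le(C\nu)^\gamma\overline G$. So $J$ is continuous at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(iii)]
Write $M=M(\theta_1)$ and $J=J(\nu_*)$. Since $s_2=\lambda\theta_1+\kappa_1$, we have $x^{\theta_1}y^{\kappa_1-s_2}=w^{\theta_1}$.

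\emph{Step 1: existence.} Let $q=r_2-\delta$, where $0\le\delta\le(\rho\wedge1)/2$ and $\delta<s_2$. Take $\nu=qa_2$ if $\theta_2=1$, and any $\nu>0$ otherwise. Since $G_\nu\le1/\nu$, the function $f_{q,G_\nu}$ is bounded below. The bracket in \eqref{fq} equals
\[
x^{\kappa_2}G_\nu\bigl(\nu-(q-m_2)a_2y^{m_2}\bigr),
\]
which is nonnegative for small $y$. Let $0<J'<J(\nu)$, take $V$ from Lemma~\ref{lem:V} with $k=\theta_1$, and put
\[
F_\delta=f_{q,G_\nu}+qa_1a_2J'y^\delta V.
\]
For small $x$ we have $G_\nu'\ge J'$. So \eqref{fq} and Lemma~\ref{lem:V} give
\begin{align}
\cL F_\delta&\le qy^\delta\bigl[\Phi_2(q+1)-a_1a_2J'(M-\eta)+o(1)\bigr]&&\text{as }(x,y)\to(0,0),\label{F1}\\
\cL F_\delta&\le C\bigl(x^{-r_1}R_1(x)+x^{\kappa_2-r_1}\bigr)&&\text{for small $y$ and all $x$}.\label{F2}
\end{align}
The same formulas show that $\cL F_0\le C(1+W)$ on $E^\circ$. Suppose that $D>0$, and take $\delta=0$. If $\theta_2>1$, take $\nu$ small and use the continuity of $J(\cdot)$ at $0$. Then $J'$ and $\eta$ can be chosen to make the bracket in \eqref{F1} negative, and Lemma~\ref{lem:yes} gives coexistence.

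\emph{Step 2: a lower bound.} Let $D\le0$ and $f=f_{r_2,G_{\nu_*}}+r_2a_1a_2JH_{\theta_1}$, with $w_*=1$. For the first summand, the last term of \eqref{fq} is nonnegative. For $y\le1$, Lemma~\ref{lem:H} gives $\cL_YH_{\theta_1}\ge-Cy^{r_2-\rho}(1+w^{\theta_1})$. By \eqref{Geq}, for $y\le1$,
\[
\cL f\ge-r_2D+cy^{-r_2}R_2^1(y)-C\bigl[x+w^{\theta_1}x^{\delta_0}+y^{r_2-\rho}(1+w^{\theta_1})\bigr].
\]
We may assume that $\delta_0<s_1$. Choose $p\in(0,1)$ with $p+r_1\ge\theta_1+\delta_0$, and fix $\delta>0$ as in Step~1 with $3\delta\le\min\{\lambda,\lambda\delta_0,r_2-\rho\}$. The last bracket is then at most $Cy^{3\delta}(1+w^{p+r_1})$.

The function $P=y^{2\delta-\rho}w^p$ equals $x^p$ times a negative power of $y$. By Lemma~\ref{lem:rules}(i), for $y\le1$,
\[
-\cL P\ge y^{2\delta}\bigl[cw^{p+r_1}x^{-r_1}R_1(x)-Cw^{p+m_1}-Cw^p\bigr].
\]
Since $x^{-r_1}R_1(x)\ge c$ and $m_1<r_1$, we conclude that for small $y$ and all $x$,
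\begin{equation}\label{low}
\cL(f-P)\ge-r_2D+cy^{-r_2}R_2^1(y)+cx^pR_1(x)y^{2\delta-\rho-\lambda p}-Cy^{2\delta}.
\end{equation}

\emph{Step 3: non-existence.} Put $\tilde f=f-P-F_\delta$. By \eqref{F1} and \eqref{low}, $\cL\tilde f>0$ on some square $(0,x_0]^2$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $D<0$.
\item $D=0$ and $\theta_2=1$. Here $J(qa_2)>J$, so the bracket in \eqref{F1} can be made negative.
\item $D=0$ and noise leads in $Y$. Here $\Phi_2(q+1)<b_2$, with the same consequence.
\item $D=0$ and $0<\beta_{2j}-r_2<\delta$ for some $j$ with $b_{2j}>0$. Here $y^{-r_2}R_2^1(y)$ dominates $y^\delta$.
\end{enumerate}
For $x\ge x_0$ and small $y$, the third term of \eqref{low} dominates the right side of \eqref{F2}, because $\kappa_2-r_1<r_{10}-1+p$. Thus $\cL\tilde f>0$ on a strip $\{y\le y_0\}$.

For $y\ge y_0$, Lemma~\ref{lem:H}(i) gives $\tilde f\le C(1+x^{-r'})-cx^{-r_1}$, which is bounded above. So $\cL\tilde f>0$ on $\{\tilde f>L\}$ for large $L$. Also $\tilde f\le C(1+x^{-r_1}+y^{-r_2})$, and $\tilde f\sim y^{-r_2}$ along $w=1$. By Lemma~\ref{lem:no}, coexistence fails.
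\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
Assumption~\ref{ass} holds, and $(r_1,s_1,r_2,s_2)=(3,2,6,4)$, so we are in case (iii) of Theorem~\ref{thm:two}. With $J=J(0)$, the condition $D=0$ reads $b_{20}=a_1^2a_2J/\Phi_1(2)$. The second assertion is case (d) above, since $\delta$ does not depend on $r_{21}$. So let $b_{21}=0$.

We first show that $\varphi=G_0'$ satisfies
\begin{equation}\label{convex}
\varphi(x)\ge J+cx\quad\text{for small }x.
\end{equation}
By \eqref{Geq}, $-\mathcal S\varphi=k$, where
\[
\mathcal S\varphi(x)=\int_0^\infty\bigl(\varphi(x+z)-\varphi(x)\bigr)\bar\mu(z)\dd z,\qquad k(x)=\frac{x^{10}-b_{10}x^{20}\varphi(x)}{b_{12}x^{r_{12}}}.
\]
The operator $\mathcal S$ generates a stable subordinator of index $\alpha_1-1$. Start it at $x$, kill it at rate $(b_{10}/b_{12})z^{20-r_{12}}$ when it is at $z$, and let $\xi\ge x$ be its final position. Since $\varphi$ is bounded, the Feynman--Kac formula gives $\varphi(x)=\E[\xi^{-10}]/b_{10}\le x^{-10}/b_{10}$. Hence $k\ge0$, $G_0$ is bounded, and $\varphi(\infty)=0$. The potential density of the subordinator then gives
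\[
\varphi(x)=c\int_x^\infty(t-x)^{\alpha_1-2}k(t)\dd t.
\]
Here $k\not\equiv0$, and $k(t)=O(t^5)$ at zero. As $\alpha_1<2$, \eqref{convex} follows.

Let $f_0=f_{7,G_0}+(7b_{20}/a_1)y^{-3}\chi(x)/x$, which is bounded below. We have $\cA_1(\chi/x)\le\Phi_1(2)x^2+Cx^{10}$. Together with \eqref{fq} and $D=0$, this gives
\[
\cL f_0\le7a_1a_2x^2y^{-3}(J-\varphi(x))+Cx^{10}y^{-3}+Cy^3/x+Cy^{-1}\1_{\{x>1\}}.
\]
Here $w=x/y$. By \eqref{convex}, the right side is at most $-cw^3+Cy^2/w$ near the origin, and at most $C(1+x^{10}y^{-3}+y^2/w)$ everywhere. On the other hand,
\[
\eta\,\cL(x^{-3}+y^{-6})\le\eta\bigl(C+\cE-2cw^{-2}-cx^{10}y^{-4}\bigr).
\]
Now use $Cy^2/w\le\eta cw^{-2}+C_\eta y^4$ and $Cx^{10}y^{-3}\le\eta cx^{10}y^{-4}+C_\eta x^{10}$, and note that $\min_w(w^3+\eta w^{-2})\asymp\eta^{3/5}$. For small $\eta$, the function $f_0+\eta(x^{-3}+y^{-6})$ satisfies the hypotheses of Lemma~\ref{lem:yes}.
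\end{proof}

\section{The critical surface: one time scale}\label{sec:one}

Assume the hypotheses of Theorem~\ref{thm:one}. Put $\ell=u+v$ and $\sigma_i=s_i/r_i\in(0,1]$. Then $x^{-s_1}y^{\kappa_1}=e^{\sigma_1t}$ and $x^{\kappa_2}y^{-s_2}=e^{-\sigma_2t}$, so
\begin{equation}\label{mono}
\frac{\cL^0(u^av^b)}{u^av^b}=\frac{r_1a}u\bigl[\Phi_1(r_1a+1)-a_1e^{\sigma_1t}\bigr]+\frac{r_2b}v\bigl[\Phi_2(r_2b+1)-a_2e^{-\sigma_2t}\bigr].
\end{equation}
In particular, $\cK1(t)\to-\infty$ as $|t|\to\infty$. Write
\[
R=R_1(x)+R_2(y),\qquad R^1=R_1^1(x)+R^1_2(y),\qquad R^0=u^{-1}+v^{-1}.
\]
The relative interaction rates $e^{\sigma_1t}/u$ and $e^{-\sigma_2t}/v$ are at most $R^0$, and $R^0\le CR$. There is $\delta_0>0$ such that $R^1\le C(u\wedge v)^{-\delta_0}R^0$ when $u\wedge v\ge c$.

Fix a small $\epsilon>0$, and let $V=u^{1+\epsilon}v^{-\epsilon}+v^{1+\epsilon}u^{-\epsilon}$. Then $V\asymp\ell e^{\epsilon|t|}$ and $|\cL V|\le CRV$. Moreover, there is $T$ such that for $|t|\ge T$,
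\begin{equation}\label{Vout}
\cK1\le-2,\qquad\cL^0V\le-cR^0V,\qquad\cL V\le-cRV\ \text{ if }\ell\ge1.
\end{equation}
To see this, let $t$ be large and positive. The first monomial $V_1$ of $V$ then dominates the second. As $v^{-\epsilon}$ is a concave power of $y$,
\[
\cL V_1\le V_1\bigl(CR_1(x)-cR_2(y)+Ce^{-\sigma_2t}/v\bigr).
\]
If $\ell\ge1$, then $R_1(x)\le C/u\le Ce^{-t}R_2(y)$, which gives the last bound in \eqref{Vout}. The operator $\cL^0$ and negative $t$ are treated in the same way.

\begin{lemma}\label{lem:eig}
Suppose that noise leads in some coordinate and that $\Lambda\ge0$. Then $\cK h=\Lambda h$ for some nonzero $h\ge0$ in $C_b^\infty(\R)$.
\end{lemma}

\begin{proof}
Let $\omega(t)=uv/\ell^2$. We check that $\omega\cK$ is admissible in the sense of the appendix. Its symbol is obtained from \eqref{mono} with $(a,b)=(1+i\xi,-i\xi)$ and $(a,b)=(i\xi,1-i\xi)$. The noise terms of $X$ carry the weights $uv/\ell^2$ and $v^2/\ell^2$, and those of $Y$ carry $uv/\ell^2$ and $u^2/\ell^2$. The remaining first-order coefficient is
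\[
d=r_1(b_{10}^0-a_1e^{\sigma_1t})\,v/\ell-r_2(b^0_{20}-a_2e^{-\sigma_2t})\,u/\ell.
\]
All coefficients belong to $C_b^\infty$, and some noise coefficient is positive at every $t$. As $t\to+\infty$, either noise leads in $Y$ and $u^2/\ell^2\to1$, or $\limsup d\le-r_2b^0_{20}<0$. The other end is symmetric. This proves admissibility.

Let $\Lambda<\nu\le\Lambda+1$. By the definition of $\Lambda$, there is a positive $\bar h\in C_b^2$ with $(\cK-\nu)\bar h<-1$. Lemma~\ref{lem:app}, applied to $\omega(\cK-\nu)$, gives $h_\nu\ge0$ in $C_b^\infty$ with $(\cK-\nu)h_\nu=-1$. Fix $\eta>0$ with $\eta\,\cK1\le1/2$. Then $\cK(h_\nu+\eta)\le\nu(h_\nu+\eta)-1/2$, so
\[
\Lambda\le\nu-\frac1{2(\|h_\nu\|_\infty+\eta)}.
\]
Hence $\|h_\nu\|_\infty\to\infty$ as $\nu\downarrow\Lambda$.

Put $m=1\vee\max_{[-T,T]}h_\nu$. For $\eta'>0$, the function $g=h_\nu-m-\eta'V/\ell$ tends to $-\infty$ at both ends. By \eqref{Vout}, $\cK g\ge2m-1>0$ for $|t|\ge T$. At a positive maximum of $g$ we would have $|t|>T$ and $\cK g\le g\,\cK1<0$. Thus $g\le0$, and $h_\nu\le m$ on $\R$.

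So, for $\nu$ near $\Lambda$, the function $h_\nu/\|h_\nu\|_\infty$ takes the value $1$ in $[-T,T]$. These functions are bounded in $C_b^\infty$ by Lemma~\ref{lem:app}(i). Any subsequential limit as $\nu\downarrow\Lambda$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
\emph{Step 1: existence.} Let $\Lambda<0$, and choose a positive $h\in C_b^2$ with $\cK h\le-c_0<0$. For $f=\ell h(t)+\eta V$, Lemma~\ref{lem:rules}(ii) gives
\[
\cL f\le-c_0+C\ell R^1+\eta\cL V.
\]
Consider first the region $\ell\ge1$. By \eqref{Vout}, $\cL V$ is bounded above there, so we can fix $\eta$ with $\eta\cL V\le c_0/2$. For $|t|$ beyond some $T'$, \eqref{Vout} gives $C\ell R^1+\eta\cL V\le0$. For $|t|\le T'$ we have $\ell R^1\le C\ell^{-\delta_0}$. Thus $\cL f$ is bounded above on $\{\ell\ge1\}$, and its upper limit at the origin is negative. In the region $\ell\le1$ we have $x,y\ge1$ and
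\[
\cL f\le CR\,(x^{r_1\epsilon}+y^{r_2\epsilon})\le C(1+W),
\]
because $\epsilon$ is small. Lemma~\ref{lem:yes} gives coexistence.

\emph{Step 2: non-existence.} Let $\Lambda\ge0$. By symmetry we may assume that noise leads in $X$. Take $h$ from Lemma~\ref{lem:eig} and put $f_1=\ell h(t)$, so that $\cL^0f_1\ge0$. There is $t_0$ at which $h>0$ and $\partial_xf_1\ne0$. Otherwise $f_1$ would be a positive multiple of $v$, whereas $\cL^0v<0$ for very negative $t$. Enlarge $T$ so that $|t_0|<T$, and fix $\delta>0$ with $\delta<\delta_0/2$ and $\delta/(1-\delta)\le\epsilon/2$. By Lemma~\ref{lem:rules}(ii) and (iii), there is an open interval $I_0\ni t_0$, contained in $(-T,T)$, such that for $\ell\ge1$,
\begin{equation}\label{slack}
\cL\Theta_\delta(f_1)\ge cR^0V^{1-\delta}\1_{\{t\in I_0\}}-C\ell R^1.
\end{equation}

We now extend this strict positivity to all $t$. Choose $F\in C_b^\infty(\R)$ with $F\ge1$ on $[-T,T]$, $F\le-1$ for $|t|\ge T+1$, and $F'\ne0$ on $[-T-1,T+1]\setminus\{t_0\}$. The proof of Lemma~\ref{lem:rules}(iv) gives
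\[
\cL^0(\ell^{1-\delta}e^{nF(t)})\ge n\ell^{1-\delta}e^{nF(t)}R^0\bigl(\Delta_n(t)-C\bigr),
\]
where $\Delta_n\ge0$, and $\Delta_n\to\infty$ locally uniformly on $\{F'\ne0\}$. For large $n$, the right side divided by $\ell^{1-\delta}R^0$ is arbitrarily large on $[-T,T]\setminus I_0$. It is nonnegative for $T\le|t|\le T+1$, and at least $-Cne^{-n}$ for $|t|\ge T+1$. By \eqref{Vout} and concavity, $\cL^0V^{1-\delta}\le-cR^0V^{1-\delta}$ for $|t|\ge T$. Hence, for a large fixed $n$, the function $f_2=\ell^{1-\delta}e^{nF(t)}-V^{1-\delta}$ satisfies
\[
\cL^0f_2\ge cR^0V^{1-\delta}\ \text{ for }t\notin I_0,\qquad|\cL^0f_2|\le CR^0V^{1-\delta},\qquad|(\cL-\cL^0)f_2|\le CR^1V^{1-\delta}.
\]
Together with \eqref{slack}, this shows that for small $\eta>0$ the function $f=\Theta_\delta(f_1)+\eta f_2$ satisfies
\begin{equation}\label{fin}
\cL f\ge cR^0V^{1-\delta}-CR^1(\ell+V^{1-\delta}),\qquad\ell\ge1.
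\end{equation}

We have $f\le C(1+\ell)-\eta V^{1-\delta}$. So on $\{f>L\}$, with $L$ large, $\ell$ is large and $V^{1-\delta}\le C\ell$. The latter bound gives $e^{|t|}\le C\ell^{1/2}$, and hence $u\wedge v\ge c\ell^{1/2}$. Then \eqref{fin} yields
\[
\cL f\ge R^0\bigl(c\ell^{1-\delta}-C\ell^{1-\delta_0/2}\bigr)>0.
\]
Since $f\to\infty$ as we approach the origin along the curve $t=t_0$, coexistence fails by Lemma~\ref{lem:no}.

\emph{Step 3: the explicit criterion.} Let $\theta_1=\theta_2=1$. Following \cite{JXXY}, we use a product of powers, $f=u^\tau v^{1-\tau}$ with $0<\tau<1$. By \eqref{mono},
\[
\frac{\cL^0f}f=\frac{r_1\tau\Phi_1(r_1\tau+1)-a_2r_2(1-\tau)}u+\frac{r_2(1-\tau)\Phi_2(r_2(1-\tau)+1)-a_1r_1\tau}v.
\]
The function $h_0=f/\ell$ of $t$ belongs to $C_b^2$ and vanishes at $\pm\infty$.

If $\widehat q_1+\widehat q_2>1$, take $\tau\in(1-\widehat q_2,\widehat q_1)$. Both numerators are negative and $fR^0\ge1$, so $\cK h_0\le-c$. Testing with $h_0+\eta$ for small $\eta$ gives $\Lambda<0$.

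Otherwise take $\tau\in[\widehat q_1,1-\widehat q_2]$, so that $\cK h_0\ge0$. Suppose that $\cK h<0$ for some $h\in C_b^2$ with $\inf h>0$. The ratio $h_0/h$ attains a positive maximum $c$, and $\cK(h_0-ch)\le0$ at the maximum point. This is impossible, so $\Lambda\ge0$.
\end{proof}

\appendix
\section{Smooth solutions of one-dimensional equations}

We call an operator
\[
\cT=\sum_{j=1}^nc_j(t)\mathcal G_j+d(t)\partial_t+e(t)
\]
on $\R$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item Each $\mathcal G_j$ generates a L\'evy process. For some $n_j\in(1,2]$, its symbol satisfies $\Re\psi_j(\xi)\le C-c|\xi|^{n_j}$ and $|\psi_j^{(l)}(\xi)|\le C_l(1+|\xi|)^{n_j-l}$ for all $l\ge0$.
\item The coefficients are real and belong to $C_b^\infty(\R)$. Moreover, $c_j\ge0$, $|c_j^{(l)}|\le C_lc_j$ for all $l$, and $\inf_t(|d|+\sum_jc_j)>0$.
\end{itemize}
The noise terms in this paper have symbols $z(z+1)$ and $\Gamma(z+\alpha_i)/(\Gamma(z)\Gamma(\alpha_i))$, with $z=p+ia\xi$, $p>-\alpha_i$ and $a\in\R\setminus\{0\}$. Up to additive constants, these are the exponents of exponentially tilted L\'evy processes. They satisfy the first condition by Stirling's formula.

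\begin{lemma}\label{lem:app}
Let $\cT$ be admissible.
\begin{enumerate}
\item Suppose that $h\in L^\infty(\R)$, and that the distribution $\cT h$ agrees with some $F\in C_b^\infty(\R)$ on an open interval $I$. Then $h$ is smooth on $I$, and each derivative of $h$ is bounded on the points at distance at least $1$ from $\R\setminus I$. The bounds are uniform when $h$, $F$ and $e$ range over bounded sets.
\item Let $k\ge0$ and $F\ge0$ be smooth. Suppose that some nonnegative $\bar h\in C_b^2(\R)$ satisfies $\cT\bar h-k\bar h+F<0$. Then $\cT h-kh+F=0$ has a smooth solution with $0\le h\le\bar h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a(t,\xi)$ be the symbol of $\cT$, and put $N=\sum_jc_j(t)|\xi|^{n_j}$. For $|\xi|\ge1$ we have $|a|\ge cN-C$ and $|a|\ge|d\xi|-CN-C$. Hence, for large $|\xi|$ and uniformly in $t$,
\[
|a|\ge c(N+|\xi|),\qquad|\partial_t^m\partial_\xi^la|\le C_{m,l}|a|\,|\xi|^{-l}.
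\]
We use the parametrix theorem for hypoelliptic symbols; see \cite[Chapter 2, \S5]{Kum} or \cite[\S22.1]{Hor}. It states that, for a symbol in $S^2_{1,0}$ with these bounds, there is an operator $\mathcal Q$ with symbol in $S^{-1}_{1,0}$ such that $\mathcal R=\mathcal Q\cT-\mathrm{Id}$ has symbol in $S^{-\infty}$. The seminorms of both symbols depend only on the constants above. Write
\[
h=\mathcal QF+\mathcal Q(\cT h-F)-\mathcal Rh.
\]
The first and last terms belong to $C_b^\infty$. The distribution $\cT h-F$ is a finite sum of derivatives of bounded functions, and it vanishes on $I$. Off the diagonal, the kernel of $\mathcal Q$ is smooth and decreases rapidly with all its derivatives. This controls the middle term.

(ii) Write $d\,\partial_t=(d+\|d\|_\infty)\partial_t+\|d\|_\infty(-\partial_t)$. Define $\cT_\epsilon$ by replacing each generator $\mathcal G\in\{\mathcal G_j,\partial_t,-\partial_t\}$ with $\epsilon^{-1}(e^{\epsilon\mathcal G}-\mathrm{Id})$. Given $N$, choose $\epsilon<1/N$ such that $\cT_\epsilon\bar h-k\bar h+F\le0$ on $[-N,N]$. For small $\tau>0$, the map
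\[
h\longmapsto\1_{[-N,N]}\bigl(h+\tau(\cT_\epsilon h-kh+F)\bigr)
\]
is order preserving and sends $\{0\le h\le\bar h\}$ into itself. Its iterates, started from $0$, increase to a function $h_N$ that solves $\cT_\epsilon h_N-kh_N+F=0$ on $[-N,N]$. For $\phi\in C_c^\infty$ we have $\cT_\epsilon^*\phi\to\cT^*\phi$ in $L^1$. So any weak-$*$ limit point $h$ of $(h_N)$ is a distributional solution with $0\le h\le\bar h$. It is smooth by (i), since on each bounded interval $k$ can be absorbed into $e$.
\end{proof}

\end{document}
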